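\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\n}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cka}{C^{k,\alpha}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Degenerate linear hyperbolic equations with strong damping: the initial layer and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the abstract wave equation $u''+2\delta A^{\sigma}u'+c(t)Au=0$ with a nonnegative coefficient of class $C^{k,\alpha}$. Ghisi and Gobbino proved that solutions are Gevrey regular for positive times when $1/(2+k+\alpha)<\sigma\leq 1/2$, and asked whether they are continuous in $D(A^{\sigma})\times H$ up to the initial time.

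We show that this holds for all solutions if and only if $c(t)=O(t^{1/\sigma-2})$ as $t\to0^{+}$, and in the remaining cases we compute the exact derivative loss. We also extend the smoothing effect to the critical exponent $\sigma=1/(2+k+\alpha)$, for every $\delta>0$. The Gevrey radius is explicit, and it is optimal if $\sigma<1/2$ and $c>0$ almost everywhere. Above the critical exponent, smoothing requires only integral regularity of $c$, which may be discontinuous or unbounded.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L80, 35L90, 35B65.
\end{abstract}

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator on a separable real Hilbert space $H$. Given $\delta>0$, $\sigma\in(0,1/2]$ and a coefficient $c:[0,T]\to[0,+\infty)$, we study the equation
\begin{equation}
u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0
\label{eqn}
\end{equation}
with the initial conditions
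\begin{equation}
u(0)=u_{0},\qquad u'(0)=u_{1}.
\label{data}
\end{equation}

Without damping, oscillations of $c(t)$ can destroy the regularity of solutions. This was discovered by Colombini, De Giorgi and Spagnolo~\cite{dgcs} for strictly positive coefficients. For nonnegative coefficients of class $\cka$, Colombini, Jannelli and Spagnolo~\cite{cjs} proved well-posedness in Gevrey spaces of order less than $1+(k+\alpha)/2$, and showed that this bound is optimal. Recent work on the undamped equation includes~\cite{gg:fifty}, on positive coefficients with integral regularity, and~\cite{ggr}, on products of a monotone degenerate factor and a positive oscillating one.

The damping acts in the opposite direction: if $c$ is a positive constant, solutions become Gevrey regular of order $1/(2\sigma)$ (see~\cite{ggh}). Ghisi and Gobbino compared the two effects in three papers.
\begin{itemize}
\item If $c$ is strictly positive and $\alpha$-H\"older continuous, the damping wins when $2\sigma>1-\alpha$ (see~\cite{gg:strict}). When $2\sigma=1-\alpha$ it wins for large $\delta$, while for small $\delta$ smooth data can generate solutions that are not distributions at any positive time (see~\cite{gg:critical}).

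\item If $c$ is nonnegative and of class $\cka$, then solutions are Gevrey regular for $t>0$ when $(2+k+\alpha)\sigma>1$, and there are counterexamples when $(2+k+\alpha)\sigma<1$ (see~\cite{gg}).
\end{itemize}

The paper~\cite{gg} is our starting point. For $k\geq2$ it gives no Sobolev bound as $t\to0^{+}$, not even with a finite loss of derivatives, and it poses the continuity in $D(A^{\sigma})\times H$ at $t=0$ as an open problem. It also leaves open the case $(2+k+\alpha)\sigma=1$, unless $\delta$ is large. We are not aware of later progress on either question. Here we answer both, and we strengthen the smoothing result.
\begin{itemize}
\item \emph{Initial layer.} If $(2+k+\alpha)\sigma>1$, then $u$ loses no derivatives as $t\to0^{+}$, while $u'$ loses a finite amount, which we determine for each coefficient. Continuity in $D(A^{\sigma})\times H$ holds for all solutions exactly when $c(t)=O(t^{1/\sigma-2})$.

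\item \emph{Critical exponent.} If $(2+k+\alpha)\sigma=1$, solutions are Gevrey regular for $t>0$ no matter how small $\delta$ is, in contrast with the critical case of~\cite{gg:critical}. However, they can be unbounded in every space of distributions as $t\to0^{+}$.

\item \emph{Gevrey radius.} If $\sigma<1/2$, at time $t$ we reach every radius smaller than $\delta$ times the measure of $\{s\in[0,t]:c(s)>0\}$. For $c(t)=t^{m}$ this threshold is the optimal value $\delta t$, whereas the radius in~\cite{gg} is of order $t^{m+1}$.

\item \emph{Rough coefficients.} Above the critical exponent, smoothing depends only on how fast $c$ can be approximated in $L^{1}$ by piecewise polynomials.
\end{itemize}

The components of $u$ with respect to the spectral decomposition of $A$ solve
\begin{equation}
y''(t)+2by'(t)+q(t)y(t)=0,
\label{ode}
\end{equation}
where
\begin{equation}
b=\delta\lambda^{2\sigma},\qquad q(t)=\lambda^{2}c(t).
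\label{bq}
\end{equation}
In place of the approximated energies and Glaeser inequalities of~\cite{cjs,gg}, we estimate the adiabatic energy $\omega y^{2}+(y')^{2}/\omega$, where the weight $\omega(t)$ involves all the derivatives of $q$ up to order $k$. This weight is modeled on the Fefferman--Phong auxiliary function for polynomial potentials (see~\cite{fefferman,shen}). The key step is Lemma~\ref{lemma:poly}, a Liouville--Green estimate that holds across turning points with a constant depending only on $k$. The underlying transformation is classical (see~\cite[Chapter~6]{olver}), and related corrected energies appear in~\cite{tarama,gg:fifty,ggr}.

Section~\ref{sec:notation} fixes the notation and recalls the results of~\cite{gg}. Our theorems are stated in section~\ref{sec:main} and explained informally in section~\ref{sec:heuristics}. The estimates are proved in section~\ref{sec:proofs}, and their optimality in section~\ref{sec:counter}.

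\section{Notation and previous results}\label{sec:notation}

\subsection{Functional spaces}

As in~\cite{gg}, we suppose that $H$ has an orthonormal basis $\{e_{n}\}$ with $Ae_{n}=\lambda_{n}^{2}e_{n}$ and $\lambda_{n}\geq0$. Our regularity results follow from estimates for (\ref{ode}) that are uniform in $\lambda$, so the spectral theorem extends them to every nonnegative self-adjoint operator.

For $\gamma\in\re$, $s>0$ and $r\in\re$, the spaces $D(A^{\gamma})$ and $\G_{s,r}(A)$ consist of the formal series $x=\sum x_{n}e_{n}$ for which, respectively,
$$\|x\|_{D(A^{\gamma})}^{2}:=\sum_{n}(1+\lambda_{n})^{4\gamma}x_{n}^{2}
\qquad\mbox{or}\qquad
\|x\|_{s,r}^{2}:=\sum_{n}\exp(2r\lambda_{n}^{1/s})x_{n}^{2}$$
is finite. When $r>0$ the second one is the Gevrey space of order $s$ and radius $r$, and when $r<0$ it is a space of ultradistributions. We omit the additional Sobolev index used in~\cite{gg}, since an arbitrarily small change of $r$ absorbs it.

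For $c\in L^{1}((0,T))$, \emph{the solution} of (\ref{eqn})--(\ref{data}) is the formal series whose $n$-th component solves (\ref{ode})--(\ref{bq}) with $\lambda=\lambda_{n}$ and the corresponding data. It coincides with the ultradistribution solution considered in~\cite{dgcs,gg}.

Throughout the paper $k\in\n$, $\alpha\in(0,1]$, and
$$N:=k+\alpha.$$
The letter $J$ denotes a compact interval of length $|J|>0$, and $[f]_{J}$ is the $\alpha$-H\"older constant of $f^{(k)}$ in $J$. We write $x_{\pm}:=\max\{\pm x,0\}$. The constant $C$ may change from line to line, but never depends on $\lambda$, on time, or on the solution.

\subsection{The results of Ghisi and Gobbino}

Following~\cite{gg}, we exclude an initial interval where $c$ vanishes, in which (\ref{ode}) can be integrated explicitly. Thus we assume that
\begin{equation}
\int_{0}^{t}c(s)\,ds>0\qquad\forall t\in(0,T].
\label{hp:C}
\end{equation}
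The next two theorems are quoted for comparison, and are not used in our proofs.

\begin{thmbibl}[{\cite[Theorem~3.1]{gg}}]\label{thm:A}
Let $c\in\cka([0,T])$ be nonnegative and satisfy $c(0)=0$ and (\ref{hp:C}). Let $1/(N+2)<\sigma\leq1/2$ and $(u_{0},u_{1})\in D(A^{\sigma})\times H$. Then $(u,u')$ is continuous in $(0,T]$ with values in $D(A^{\sigma})\times H$. Moreover, there is $r_{0}>0$ such that $u(t)$ and $u'(t)$ are Gevrey regular of order $1/(2\sigma)$ and radius $r_{0}\int_{0}^{t}c(s)\,ds$ for every $t\in(0,T]$.
\end{thmbibl}

For $k\in\{0,1\}$ the same theorem asserts that
\begin{equation}
u\in C^{0}([0,T],D(A^{\sigma}))\cap C^{1}([0,T],H)
\label{closed}
\end{equation}
(see however Remark~\ref{rmk:k=1}). The open problem in~\cite{gg} is whether (\ref{closed}) holds for $k\geq2$.

\begin{thmbibl}[{\cite[Section~3]{gg}}]\label{thm:B}
Let $A$ be unbounded and $\sigma<1/(N+2)$. Then there are a coefficient $c\in\cka([0,T])$, positive for $t>0$, and a solution of (\ref{eqn}) such that, for all $s>1+N/2$ and $r>0$, the pair $(u(t),u'(t))$ lies in $\G_{s,r}(A)^{2}$ for $t=0$ and outside $\G_{s,-r}(A)^{2}$ for every $t>0$.
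\end{thmbibl}

\subsection{Markov type inequalities}

Let $P$ be a real polynomial of degree at most $k$. Markov's inequality (see~\cite[Chapter~4]{dl}) states that $\max_{J}|P'|\leq2k^{2}|J|^{-1}\max_{J}|P|$. It implies that, with constants depending only on $k$,
\begin{equation}
\max_{J}|P^{(j)}|\leq\frac{C}{|J|^{j}}\max_{J}|P|,
\qquad
\max_{J}|P|\leq\frac{C}{|J|}\int_{J}|P(t)|\,dt.
\label{markov}
\end{equation}
If $P$ is the Taylor polynomial of order $k$ of $f\in\cka(J)$ at a point $s\in J$, then
\begin{equation}
|f^{(j)}(t)-P^{(j)}(t)|\leq[f]_{J}\,|t-s|^{N-j}
\qquad\forall t\in J,\quad 0\leq j\leq k.
\label{taylor}
\end{equation}

\section{Main results}\label{sec:main}

The Gevrey radius is described by the function
$$R(t):=\begin{cases}
\delta\cdot\operatorname{meas}\{s\in[0,t]:c(s)>0\} & \mbox{if }\sigma<1/2,\\[1ex]
\displaystyle\int_{0}^{t}\left(\delta-\sqrt{(\delta^{2}-c(s))_{+}}\right)ds & \mbox{if }\sigma=1/2,
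\end{cases}$$
which is positive for $t>0$ because of (\ref{hp:C}).

The initial layer is described by the order of vanishing of $c$. Let $m$ be the smallest $j\in\{0,\ldots,k\}$ such that $c^{(j)}(0)\neq0$, with $m:=\infty$ if there is none. We set
$$\beta:=\max\left\{\sigma,\frac{1}{m+2}\right\},
\qquad
\ell:=\frac{m}{4}(\beta-\sigma),$$
where it is understood that $\beta=\sigma$ and $\ell=0$ if $m=\infty$.

\begin{thm}[Gevrey regularity and sharp Sobolev regularity]\label{thm:main}
Suppose that
\begin{itemize}
\item $c\in\cka([0,T])$ is nonnegative and satisfies (\ref{hp:C}),
\item $\delta>0$ and $\dfrac{1}{N+2}\leq\sigma\leq\dfrac12$,
\item $(u_{0},u_{1})\in D(A^{\gamma})\times D(A^{\gamma-\beta})$ for some $\gamma\in\re$.
\end{itemize}
Then the solution of (\ref{eqn})--(\ref{data}) has the following properties.
\begin{enumerate}
\item \emph{(Positive times)} For every $\tau\in(0,T)$ and every $r<R(\tau)$,
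\begin{equation}
u\in C^{1}\left([\tau,T],\G_{1/(2\sigma),r}(A)\right).
\label{th:gevrey}
\end{equation}

\item \emph{(Up to the initial time)} If both $\sigma=1/(N+2)$ and $m=\infty$, suppose in addition that
\begin{equation}
[c]_{[0,T_{0}]}\leq\ep_{k}\,\delta^{N+2}\quad\mbox{for some }T_{0}\in(0,T],
\label{hp:small}
\end{equation}
where $\ep_{k}>0$ depends only on $k$. In all other cases no further assumption is needed. Then
\begin{equation}
u\in C^{0}\left([0,T],D(A^{\gamma})\right)\cap C^{1}\left([0,T],D(A^{\gamma-\beta-\ell})\right).
\label{th:sobolev}
\end{equation}
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:B}, the lower bound on $\sigma$ cannot be relaxed. If $\beta=\sigma$, the spaces in (\ref{th:sobolev}) are those of the data, so they cannot be improved either. The next result deals with the rest of the statement.

\begin{thm}[Optimality]\label{thm:opt}
Let $A$ be unbounded.
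\begin{enumerate}
\item \emph{(Exact derivative loss)} Let $c$, $\delta$, $\sigma$, $\gamma$ be as in Theorem~\ref{thm:main}, with $\beta>\sigma$. Then there is $u_{0}\in D(A^{\gamma})$ such that the solution with data $(u_{0},0)$ satisfies
$$\limsup_{t\to0^{+}}\|u'(t)\|_{D(A^{\gamma'})}=+\infty
\qquad\forall\gamma'>\gamma-\beta-\ell.$$

\item \emph{(Upper bound for the radius)} Let $c$, $\delta$, $\sigma$ be as in Theorem~\ref{thm:main}, and let $t\in(0,T]$. Then there is a solution, with data in $D(A^{\gamma})$ for every $\gamma$, such that $(u(t),u'(t))\notin\G_{1/(2\sigma),r}(A)^{2}$ for every $r>\delta t$.

\item \emph{(Infinite loss in the initial layer)} Let $\sigma=1/(N+2)$ and $\delta>0$. Then there is a nonnegative $c\in\cka([0,T])$ satisfying (\ref{hp:C}), $m=\infty$ and $[c]_{[0,T]}\leq B_{0}\delta^{N+2}$, with $B_{0}$ depending only on $k$ and $\alpha$, and there is a solution of (\ref{eqn}) such that
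$$(u_{0},u_{1})\in\G_{s,r}(A)^{2}
\qquad\mbox{and}\qquad
\limsup_{t\to0^{+}}\|u(t)\|_{s,-r}=+\infty$$
for every $s>1/(2\sigma)$ and every $r>0$.
\end{enumerate}
\end{thm}

Statement~(3) shows that (\ref{hp:small}) is sharp up to the value of the constant. Statement~(2) shows that $R(t)$ is optimal whenever $R(t)=\delta t$, in particular when $\sigma<1/2$ and $c>0$ almost everywhere. We do not claim that $R(t)$ is optimal for every coefficient.

\begin{cor}[Answer to the open problem]\label{cor}
Let $A$ be unbounded, let $c\in\cka([0,T])$ be nonnegative and satisfy (\ref{hp:C}), and let $1/(N+2)<\sigma\leq1/2$. Then all solutions with data in $D(A^{\sigma})\times H$ belong to $C^{0}([0,T],D(A^{\sigma}))$. They all satisfy (\ref{closed}) if and only if
\begin{equation}
c(t)=O\left(t^{1/\sigma-2}\right)\qquad\mbox{as }t\to0^{+}.
\label{criterion}
\end{equation}
\end{cor}

Indeed, by Taylor's formula (\ref{criterion}) is equivalent to $\beta=\sigma$. Since $H\subseteq D(A^{\sigma-\beta})$, it suffices to take $\gamma=\sigma$ in Theorem~\ref{thm:main}(2) and Theorem~\ref{thm:opt}(1).

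\begin{rmk}
If $c(t)=t^{m}$ we can take $k$ as large as we wish, and (\ref{closed}) holds for all data exactly when $\sigma\geq1/(m+2)$. Thus $c(t)=t^{2}$ with $\sigma<1/4$ gives a negative answer to the problem as posed. For the coefficient $t^{30}$, discussed in~\cite[Section~5]{gg}, the range $\sigma\leq1/32$ was left undecided: (\ref{closed}) holds for $\sigma=1/32$ and fails below.
\end{rmk}

\begin{rmk}\label{rmk:k=1}
Corollary~\ref{cor} shows that, when $k=1$ and $\sigma<1/3$, the assertion (\ref{closed}) in the arXiv version of~\cite{gg} needs the additional assumption $c'(0)=0$. The proof given there uses the inequality $|c'|\leq Kc^{\alpha/(1+\alpha)}$, which can fail near the endpoints of $[0,T]$, as it does for $c(t)=t$.
\end{rmk}

Theorem~\ref{thm:main} rests on an estimate for (\ref{ode}) in which there is no loss at all. Given $b>0$ and $q\geq0$, we define
\begin{equation}
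\omega(t):=\max\left\{b,\ \max_{0\leq j\leq k}|q^{(j)}(t)|^{1/(j+2)}\right\},
\qquad
\rho(t):=b-\sqrt{(b^{2}-q(t))_{+}},
\label{defn:omega}
\end{equation}
and with every solution of (\ref{ode}) we associate the adiabatic energy
$$E(t):=\omega(t)y(t)^{2}+\frac{y'(t)^{2}}{\omega(t)}.$$

\begin{thm}[Uniform decay of the adiabatic energy]\label{thm:ode}
For every $k\in\n$ and $\eta\in(0,1]$ there are constants $\ep(k,\eta)\in(0,1]$ and $K(k,\eta)$ with the following property. Let $b>0$, and let $q\in\cka(J)$ be a nonnegative function such that
\begin{equation}
[q]_{J}\leq\ep(k,\eta)\,b^{N+1}\min_{J}\omega.
\label{hp:S}
\end{equation}
Then, for all $s\leq t$ in $J$, every solution of (\ref{ode}) satisfies
\begin{equation}
E(t)\leq K E(s)\exp\left(-(2-\eta)\int_{s}^{t}\rho(x)\,dx\right)
\label{th:ode}
\end{equation}
with $K=K(k,\eta)$.
\end{thm}

\begin{rmk}
The constants depend neither on $|J|$, nor on the size of $q$, nor on its zeros. If $\sigma>1/(N+2)$, then $\lambda^{2}=o(b^{N+2})$, and hence (\ref{hp:S}) holds for large $\lambda$, uniformly for $c$ in bounded subsets of $\cka([0,T])$. Since $b\leq\omega\leq C\lambda$, we deduce that
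$$b^{2}y(t)^{2}+y'(t)^{2}\leq C\lambda^{2-4\sigma}\left(b^{2}y(s)^{2}+y'(s)^{2}\right).$$
The derivative loss is therefore bounded uniformly with respect to the coefficient and the starting time.
\end{rmk}

For our last result, let $d_{n,k}(c)$ be the infimum of $\|c-p\|_{L^{1}((0,T))}$ over all piecewise polynomials $p$ with at most $n$ pieces, each of degree at most $k$. The breakpoints are free, and $p$ need not be continuous.

\begin{thm}[Gevrey regularity for rough coefficients]\label{thm:rough}
Let $\delta>0$ and $\sigma\in(0,1/2]$. Let $c\in L^{1}((0,T))$ be nonnegative and satisfy (\ref{hp:C}), and suppose that for some $k\in\n$
\begin{equation}
\lim_{n\to+\infty}(n\log n)^{1/\sigma-2}\,d_{n,k}(c)=0.
\label{hp:rough}
\end{equation}
If $u_{0}$ and $u_{1}$ belong to $D(A^{\gamma})$ for some $\gamma\in\re$, then (\ref{th:gevrey}) holds for every $\tau\in(0,T)$ and every $r<R(\tau)$.
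\end{thm}

\begin{rmk}
Uniform partitions and Poincar\'e's inequality give $d_{n,k}(c)=O(n^{-N})$ for $c$ in the (possibly fractional) Sobolev space $W^{N,1}$. Thus $W^{N,1}$ can replace $\cka$ in Theorem~\ref{thm:A}, with the same range of $\sigma$. Similarly, every coefficient of bounded variation satisfies (\ref{hp:rough}) when $\sigma>1/3$. When $\sigma=1/2$ every integrable coefficient does, whereas the smoothing result for measurable coefficients in~\cite[Theorem~3.8]{gg:strict} requires $\sup c<4\delta^{2}$.
\end{rmk}

\section{Heuristics}\label{sec:heuristics}

Nothing in this section is used in the proofs.

If $q$ is constant, the slowest solution of (\ref{ode}) decays with rate $\rho$. If $q$ is large and varies slowly, the WKB approximation predicts that $y$ has amplitude $q^{-1/4}e^{-bt}$ and $y'$ has amplitude $q^{1/4}e^{-bt}$. Near a zero of order $j$ the frequency $\sqrt{q}$ has to be replaced by $|q^{(j)}|^{1/(j+2)}$. This leads to (\ref{defn:omega}), and suggests that $E$ behaves like $\exp(-2\int\rho)$.

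When $\sigma>1/(N+2)$ and $\lambda$ is large, $q$ is almost a polynomial in every block of length $L/b$. We show that in one block the prediction is correct up to a factor of order $L^{2}$. If $q$ is at least of order $b^{2}$ somewhere in the block, then it is so in a fixed fraction of it. The damping then yields a factor that is exponentially small in $L$, which absorbs the error. In the other blocks the equation is overdamped, and any number of consecutive ones can be crossed at the price of a single constant.

At the critical exponent the polynomial approximation is too poor in the blocks where $q$ is comparable with $b^{2}$. There $c$ is positive and of order $\lambda^{4\sigma-2}$, so the total length of these blocks tends to zero. They cannot compete with the damping up to a fixed positive time, but they can dominate in a shrinking neighborhood of $t=0$.

Finally, let $c(t)=t^{m}$ with $\beta>\sigma$. The damping is not felt until $t\sim1/b$. By then $\omega$ has grown by a factor of order $\lambda^{m(\beta-\sigma)}=\lambda^{4\ell}$, and hence the amplitude $\sqrt{\omega E}$ of $y'$ has grown by a factor of order $\lambda^{2\ell}$.

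\section{Proofs of the regularity results}\label{sec:proofs}

We proceed in three stages.
\begin{itemize}
\item We prove an estimate for equations whose coefficient is close to a polynomial, and we apply it to a single block (Lemmas~\ref{lemma:poly} and~\ref{lemma:block}).
\item We chain the blocks and obtain Theorem~\ref{thm:ode}.
\item We specialize to (\ref{bq}) in Propositions~\ref{prop:rate} and~\ref{prop:layer}, and we sum over the components.
\end{itemize}

\begin{lemma}[Uniform Liouville--Green estimate]\label{lemma:poly}
Let $P$ be a real polynomial of degree at most $k$, and let $\nu>0$. Consider the even integers $M:=2\,(k+2)!$ and $M_{j}:=M/(j+2)$, and the function
$$\Omega(t):=\Big(\nu^{M}+\sum_{j=0}^{k}P^{(j)}(t)^{M_{j}}\Big)^{1/M}.$$
Let $Q\in L^{1}(J)$ be real, let $v$ be a nonzero solution of $v''+Qv=0$ in $J$, and let $I:=\Omega v^{2}+(v')^{2}/\Omega$. Then for all $s\leq t$ in $J$
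\begin{equation}
\left|\log\frac{I(t)}{I(s)}\right|\leq K_{0}+\int_{s}^{t}\left(2\sqrt{Q_{-}}+\nu+\frac{3|Q-P|}{\Omega}\right)dx,
\label{th:poly}
\end{equation}
where $K_{0}$ depends only on $k$.
\end{lemma}

\begin{proof}
Here all constants depend only on $k$. We set $g_{j}:=P^{(j)}/\Omega^{j+2}$, so that $g_{j}=0$ for $j>k$, and
\begin{equation}
(\nu/\Omega)^{M}+\sum_{j=0}^{k}g_{j}^{M_{j}}=1.
\label{sum-g}
\end{equation}
In particular $|g_{j}|\leq1$. We also set
$$\Gamma:=\sum_{j\geq1}|g_{j}|,\qquad G:=g_{1}^{2}+\sum_{j\geq2}|g_{j}|,$$
and we note that $\Gamma\leq k$ and $\Gamma^{2}\leq kG$.

\step{An integrable error}
We claim that
\begin{equation}
\int_{\re}G\,\Omega\,dt\leq C.
\label{int-G}
\end{equation}
Let $1\leq j\leq k$ and $z\in(0,1)$. The set $U_{j,z}:=\{t\in\re:|g_{j}(t)|>z\}$ is the set where the polynomial $(P^{(j)})^{M_{j}}-z^{M_{j}}\Omega^{M}$ is positive. Hence it is the union of at most $kM+1$ intervals. Let $J'\subseteq U_{j,z}$ be a compact interval, and let $W$ be the maximum of $\Omega$ in $J'$, attained at $t_{0}$. Since $|P|\leq\Omega^{2}$, from (\ref{markov}) we obtain
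$$zW^{j+2}\leq|P^{(j)}(t_{0})|\leq C|J'|^{-j}W^{2}.$$
Therefore $\int_{J'}\Omega\leq W|J'|\leq Cz^{-1/j}$, and so $\int_{U_{j,z}}\Omega\leq Cz^{-1/j}$. By Fubini's theorem,
$$\int_{\re}|g_{j}|^{p}\,\Omega\,dt=\int_{0}^{1}pz^{p-1}\Big(\int_{U_{j,z}}\Omega\,dt\Big)dz\leq Cp\int_{0}^{1}z^{p-1-1/j}\,dz.$$
Taking $p=2$ for $j=1$, and $p=1$ for $j\geq2$, we obtain (\ref{int-G}).

\step{Derivatives of the weight}
Let $a:=\Omega'/\Omega^{2}$. Differentiating $\Omega^{M}$ and $g_{j}$ we find
$$a=\sum_{j=0}^{k}\frac{g_{j}^{M_{j}-1}g_{j+1}}{j+2},
\qquad
g_{j}'=\Omega\left(g_{j+1}-(j+2)ag_{j}\right).$$
Thus $|a|\leq\Gamma$, and for $0\leq j\leq k$ we have $|g_{j}'|\leq C\Omega\Gamma$ and $|g_{j+1}'|\leq\Omega(|g_{j+2}|+C\Gamma^{2})\leq C\Omega G$. It follows that
\begin{equation}
|a|\leq k,\qquad a^{2}\leq kG,\qquad
|a'|\leq C\sum_{j=0}^{k}\left(|g_{j}'|\,|g_{j+1}|+|g_{j+1}'|\right)\leq C\Omega G.
\label{est:a}
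\end{equation}

\step{Liouville transformation}
We set $X:=\Omega^{1/2}v$ and $Y:=\Omega^{-1/2}v'+aX/2$. Since $|a|\leq k$, the ratio $(X^{2}+Y^{2})/I$ lies between two positive constants. A direct computation gives
$$X'=\Omega Y,\qquad Y'=\left(-\frac{Q}{\Omega}+\frac{a'}{2}+\frac{a^{2}\Omega}{4}\right)X.$$
By (\ref{est:a}), almost everywhere we have
\begin{equation}
\left|\frac{d}{dt}\log(X^{2}+Y^{2})\right|\leq\left|\Omega-\frac{P}{\Omega}\right|+\frac{|Q-P|}{\Omega}+C\Omega G.
\label{est:XY}
\end{equation}
Now $\Omega-P/\Omega=\Omega(1-|g_{0}|)+2P_{-}/\Omega$. From (\ref{sum-g}) we obtain
$$0\leq\Omega(1-|g_{0}|)\leq\Omega\left(1-g_{0}^{M_{0}}\right)\leq\nu+\Omega G,$$
while $\sqrt{P_{-}}\leq\Omega$ gives
$$P_{-}\leq\min\{P_{-},Q_{-}\}+|Q-P|\leq\Omega\sqrt{Q_{-}}+|Q-P|.$$
We insert these bounds in (\ref{est:XY}), integrate, and conclude by (\ref{int-G}).
\end{proof}

In the next three lemmas $b>0$, the function $q\in\cka(J)$ is nonnegative, and $y$ solves (\ref{ode}). The constants $K_{1}\geq1$, $K_{2}\geq1$ and $\kappa>0$ depend only on $k$.

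\begin{lemma}[A single block]\label{lemma:block}
Let $L\geq1$, and assume that $|J|\leq L/b$ and
\begin{equation}
4L^{N+2}[q]_{J}\leq b^{N+1}\min_{J}\omega.
\label{hp:block}
\end{equation}
Then for all $s\leq t$ in $J$
\begin{equation}
\frac{e^{-4L}}{K_{1}L^{2}}\,E(s)\leq E(t)\leq K_{1}L^{2}E(s)\exp\left(-2\int_{s}^{t}\rho(x)\,dx\right).
\label{th:block}
\end{equation}
\end{lemma}

\begin{proof}
The function $v:=e^{bt}y$ solves $v''+Qv=0$ with $Q:=q-b^{2}$, and $\sqrt{Q_{-}}=b-\rho$. We apply Lemma~\ref{lemma:poly} with $\nu:=b/L$, and with $P$ equal to the Taylor polynomial of order $k$ of $Q$ at a point of $J$. By (\ref{taylor}) and (\ref{hp:block}), for $0\leq j\leq k$ we have in $J$
\begin{equation}
|Q^{(j)}-P^{(j)}|\leq\frac{b^{j+1}\omega}{4L^{j+2}}\leq\frac{\omega^{j+2}}{4}.
\label{est:Q-P}
\end{equation}

We claim that $\omega/(2L)\leq\Omega\leq2\omega$ in $J$. Since $|Q^{(j)}|\leq\omega^{j+2}$, we have $|P^{(j)}|\leq\frac54\omega^{j+2}$, and hence $\Omega\leq(k+2)^{1/M}\sqrt{5/4}\,\omega\leq2\omega$. Where $\omega\leq2b$, the lower bound follows from $\Omega\geq\nu$. Where $\omega>2b$, we have $|q^{(j)}|=\omega^{j+2}$ for some $j$. For this $j$ we find $|Q^{(j)}|\geq\frac34\omega^{j+2}$, hence $|P^{(j)}|\geq\frac12\omega^{j+2}$, and so $\Omega\geq\omega/2$. This proves the claim.

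Since $b\leq\omega$, the quantity $\omega y^{2}+(y'+by)^{2}/\omega$ lies between $E/3$ and $3E$. Therefore
$$\frac{E(t)}{6L}\leq e^{-2bt}I(t)\leq6L\,E(t).$$
Moreover, the claim and (\ref{est:Q-P}) with $j=0$ give $\nu+3|Q-P|/\Omega\leq5b/(2L)$, whose integral over $J$ is at most $5/2$. Both inequalities in (\ref{th:block}) now follow from (\ref{th:poly}), with $K_{1}:=36\exp(K_{0}+5/2)$.
\end{proof}

\begin{lemma}[Size of the weight]\label{lemma:size}
Let $S:=\max_{J}q$ and $\Delta:=[q]_{J}|J|^{N}$.
\begin{enumerate}
\item If $|J|\geq1/b$, then $\omega\leq K_{2}\max\{b,\sqrt{S+\Delta}\}$ in $J$.
\item If $\Delta\leq S/8$, then $q\geq S/2$ in a subinterval of $J$ of length $\kappa|J|$.
\item If $s\in J$, $W\geq\omega(s)$ and $W^{N+2}\geq[q]_{J}$, then
$$\omega(t)\leq(k+2)W(1+W|t-s|)^{N/2}\qquad\forall t\in J.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of order $k$ of $q$ at a maximum point $t_{0}$. Then $|q-P|\leq\Delta$ and $|P|\leq S+\Delta$ in $J$. If $|J|\geq1/b$, then (\ref{markov}) and (\ref{taylor}) give $|q^{(j)}|\leq C(S+\Delta)b^{j}$, which implies (1).

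If $\Delta\leq S/8$, Markov's inequality gives $|P'|\leq4k^{2}S/|J|$, and hence
$$q(t)\geq\frac{7S}{8}-4k^{2}S\,\frac{|t-t_{0}|}{|J|}.$$
This proves (2) with $\kappa:=1/(16(k+1)^{2})$.

Finally, (3) follows from Taylor's formula at $s$, which yields
$$|q^{(j)}(t)|\leq\sum_{i=j}^{k}W^{i+2}|t-s|^{i-j}+W^{N+2}|t-s|^{N-j}\leq(k+2)W^{j+2}(1+W|t-s|)^{N}.$$
\end{proof}

\begin{lemma}[Intervals where the weight is small]\label{lemma:quiet}
Let $\eta\in(0,1]$, and assume that $\omega\leq Zb$ in $J$ for some $Z\geq1$. Then (\ref{th:ode}) holds for all $s\leq t$ in $J$
\begin{enumerate}
\item with $K=Z^{2}\exp((Z^{2}+6)b|J|)$ in any case,
\item with $K=9Z^{2}$ if $q\leq\eta b^{2}$ in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_{0}:=(y')^{2}+b^{2}y^{2}$, so that $F_{0}/Z\leq bE\leq ZF_{0}$. Since $0\leq q\leq Z^{2}b^{2}$,
\begin{equation}
|F_{0}'|=\left|2(b^{2}-q)yy'-4b(y')^{2}\right|\leq(Z^{2}+4)bF_{0}.
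\label{est:crude}
\end{equation}
Together with $\rho\leq b$, this gives (1).

For (2) we use the Kovaleskyan energy $F:=(y'+by)^{2}+b^{2}y^{2}$ of~\cite{gg:strict}. It satisfies $F_{0}/3\leq F\leq3F_{0}$ and
$$F'+\frac{q}{b}F=-\left(2b-\frac{q}{b}\right)(y')^{2}\leq0.$$
It remains to observe that $q=\rho\,\big(b+\sqrt{b^{2}-q}\,\big)\geq(2-\eta)b\rho$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:ode}}

We choose $L=L(k,\eta)\geq1$ so large that
\begin{equation}
9K_{2}\leq4\eta L^{2},\qquad 36K_{2}^{2}\cdot K_{1}L^{2}\exp(-\kappa\eta^{2}L/4)\leq1,
\label{defn:L}
\end{equation}
and we set $\ep(k,\eta):=1/(4L^{k+3})$. Then (\ref{hp:S}) implies (\ref{hp:block}) in every subinterval of $J$.

We divide $[s,t]$ into blocks of length $L/b$, followed by a shorter remainder. Let $S$ and $\Delta$ be the quantities of Lemma~\ref{lemma:size} for one of the blocks. From (\ref{hp:block}), Lemma~\ref{lemma:size}(1) and (\ref{defn:L}) we obtain
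$$\Delta\leq\frac{K_{2}b}{4L^{2}}\max\left\{b,\sqrt{S+\Delta}\right\}\leq\frac{\eta}{9}\max\{b^{2},S+\Delta\},$$
and hence $\Delta\leq\frac18\max\{\eta b^{2},S\}$. We call the block \emph{quiet} if $S\leq\eta b^{2}$, and \emph{active} otherwise.
\begin{itemize}
\item In a quiet block $S+\Delta\leq2b^{2}$, and so $\omega\leq2K_{2}b$. By Lemma~\ref{lemma:quiet}(2), estimate (\ref{th:ode}) holds with $K=36K_{2}^{2}$ across any run of consecutive quiet blocks, whatever its length.

\item In an active block $\Delta\leq S/8$. By Lemma~\ref{lemma:size}(2), in a subinterval of length $\kappa L/b$ we have $q\geq\eta b^{2}/2$, and hence $\rho\geq\min\{b,q/(2b)\}\geq\eta b/4$. The integral of $\rho$ over the block is therefore at least $\kappa\eta L/4$. By Lemma~\ref{lemma:block} and (\ref{defn:L}), estimate (\ref{th:ode}) holds between the endpoints of the block with $K=1/(36K_{2}^{2})$.
\end{itemize}
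The number of maximal runs of quiet blocks exceeds the number of active blocks by at most one. In the remainder we apply Lemma~\ref{lemma:block}. Multiplying all these estimates, we obtain (\ref{th:ode}) with $K(k,\eta):=36K_{2}^{2}K_{1}L^{2}$.\qed

\bigskip

From now on $b$ and $q$ are given by (\ref{bq}).

\begin{prop}[Decay of components]\label{prop:rate}
Let $c$, $\delta$, $\sigma$ be as in Theorem~\ref{thm:main} or as in Theorem~\ref{thm:rough}, and let $\ep>0$. If $\lambda$ is large enough, every solution of (\ref{ode}) satisfies
$$|y(t)|+|y'(t)|\leq\left(|y(0)|+|y'(0)|\right)\exp\left((\ep-R(t))\lambda^{2\sigma}\right)
\qquad\forall t\in[0,T].$$
\end{prop}

\begin{proof}
We have $\lambda^{-2\sigma}\rho=\delta-\sqrt{(\delta^{2}-\lambda^{2-4\sigma}c)_{+}}$. By dominated convergence, $\lambda^{-2\sigma}\int_{0}^{t}\rho\to R(t)$ uniformly in $[0,T]$. Thus it is enough to prove that
\begin{equation}
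\log\frac{y(t)^{2}+y'(t)^{2}}{y(0)^{2}+y'(0)^{2}}\leq-2\int_{0}^{t}\rho(x)\,dx+o(b)
\qquad\mbox{as }\lambda\to+\infty,
\label{goal}
\end{equation}
uniformly with respect to $t$ and to the nonzero solution $y$. If $c\in\cka([0,T])$, then $1\leq\omega\leq C\lambda$ for large $\lambda$, and we may replace the left-hand side by $\log(E(t)/E(0))$.

\step{Case $c\in\cka$ and $\sigma>1/(N+2)$}
Here $[q]_{[0,T]}=o(b^{N+2})$. For every $\eta\in(0,1]$, Theorem~\ref{thm:ode} applies when $\lambda$ is large. Since $\eta\int_{0}^{t}\rho\leq\eta bT$ and $\eta$ is arbitrary, (\ref{goal}) follows.

\step{Case $c\in\cka$ and $\sigma=1/(N+2)$}
Here $\sigma<1/2$, and $[q]_{[0,T]}=Bb^{N+2}$ with $B$ independent of $\lambda$. We fix $\eta\in(0,1]$ and $L\geq1$, and we set
$$Z_{0}:=1+4BL^{N+2},\qquad Z:=(k+2)Z_{0}(1+Z_{0}L)^{N/2}.$$
We divide $[0,T]$ into $\lceil bT/L\rceil$ equal blocks. For large $\lambda$ their length is between $L/(2b)$ and $L/b$. If $\min_{J}\omega<Z_{0}b$ in a block $J$, then $\omega\leq Zb$ in $J$, by Lemma~\ref{lemma:size}(3) with $W=Z_{0}b$. Hence every block $J$ is of one of the following types.
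\begin{itemize}
\item $\min_{J}\omega\geq Z_{0}b$. Then (\ref{hp:block}) is satisfied, and (\ref{th:ode}) holds in $J$ with $K=K_{1}L^{2}$.
\item $\max_{J}\omega\leq Zb$ and $\max_{J}q\leq\eta b^{2}$. By Lemma~\ref{lemma:quiet}(2), (\ref{th:ode}) holds in $J$ with $K=9Z^{2}$.
\item $\max_{J}\omega\leq Zb$ and $q(t_{0})>\eta b^{2}$ for some $t_{0}\in J$. By Lemma~\ref{lemma:quiet}(1), (\ref{th:ode}) holds in $J$ with a constant independent of $\lambda$ and $J$.
\end{itemize}

We claim that there are only $o(b)$ blocks of the third type. In such a block, $b^{-2}|q(t)-q(t_{0})|$ is bounded by $B(b|t-t_{0}|)^{\alpha}$ if $k=0$, and by $Z^{3}b|t-t_{0}|$ if $k\geq1$. Therefore $0<q\leq Z^{2}b^{2}$ in a subinterval of length $d/b$, where $d>0$ is independent of $\lambda$ and $J$. The number of these blocks is thus at most
$$\frac{b}{d}\cdot\operatorname{meas}\left\{t\in[0,T]:0<c(t)\leq Z^{2}\delta^{2}\lambda^{4\sigma-2}\right\}.$$
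As $\lambda\to+\infty$ these sets decrease to the empty set, which proves the claim.

Multiplying the estimates of the single blocks, we find
$$\log\frac{E(t)}{E(0)}\leq-2\int_{0}^{t}\rho(x)\,dx+bT\left(\eta+\frac{\log(K_{1}L^{2}+9Z^{2})}{L}\right)+o(b).$$
Since $Z$ grows at most polynomially in $L$, the expression in parentheses is arbitrarily small when $\eta$ is small and $L$ is large. This proves (\ref{goal}).

\step{Case of rough coefficients}
We fix $\eta\in(0,1]$ and set $n:=\lfloor\eta b/\log b\rfloor$. Since $n\log n\sim\eta b$ and $\lambda^{2}=(b/\delta)^{1/\sigma}$, assumption (\ref{hp:rough}) gives $\lambda^{2}d_{n,k}(c)=o(b^{2})$. Let $Q:=q-b^{2}$ and $v:=e^{bt}y$. For large $\lambda$ there is a piecewise polynomial $P$, with at most $n$ pieces of degree at most $k$, such that
$$\int_{0}^{T}|Q-P|\,dt\leq\eta^{2}b^{2},
\qquad\mbox{and hence}\qquad
\int_{0}^{T}(|Q|+|P|)\,dt\leq C\lambda^{2}.$$

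In a piece of length at most $\lambda^{-2}$, the logarithmic derivative of $\lambda^{2}v^{2}+\lambda^{-2}(v')^{2}$ is at most $\lambda^{2}+\lambda^{-2}|Q|$, whose integral over the piece is at most $C$. In a longer piece (\ref{markov}) gives $|P^{(j)}|\leq C\lambda^{2j+4}$. There we apply Lemma~\ref{lemma:poly} with $\nu:=\eta b$, observing that $1\leq\nu\leq\Omega\leq C\lambda^{2}$. In both cases, between two times $s\leq t$ of the same piece, $v^{2}+(v')^{2}$ grows at most by the factor
$$C\lambda^{4}\exp\int_{s}^{t}\left(2(b-\rho)+\eta b+\frac{3|Q-P|}{\eta b}\right)dx.$$
We multiply these factors and return to $y$. Since $n\log(C\lambda^{4})\sim2\eta b/\sigma$, the left-hand side of (\ref{goal}) is at most
$$-2\int_{0}^{t}\rho(x)\,dx+\left(\frac{2}{\sigma}+T+3\right)\eta b+o(b).$$
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{prop}[Components in the initial layer]\label{prop:layer}
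Let $c$, $\delta$, $\sigma$ be as in Theorem~\ref{thm:main}(2), with $\ep_{k}:=\ep(k,1)$. If $\lambda$ is large enough, every solution of (\ref{ode}) satisfies
\begin{equation}
\lambda^{2\beta}|y(t)|+\lambda^{-2\ell}|y'(t)|\leq C\Theta
\qquad\forall t\in[0,T],
\label{th:layer}
\end{equation}
where $\Theta:=\lambda^{2\beta}|y(0)|+|y'(0)|$.
\end{prop}

\begin{proof}
It suffices to prove (\ref{th:layer}) in some interval $[0,T_{0}]$ independent of $\lambda$. Indeed $R(T_{0})>0$, and for $t\geq T_{0}$ we can apply Proposition~\ref{prop:rate} with $\ep=R(T_{0})/2$.

\step{Case $\beta=\sigma$}
For a suitable $T_{0}$ and all large $\lambda$ we have
$$[q]_{[0,T_{0}]}\leq\ep_{k}b^{N+2}\leq b^{N+2}.$$
This is clear if $\sigma>1/(N+2)$. If $\sigma=1/(N+2)$, then $\beta=\sigma$ forces $m=\infty$, and the inequality is (\ref{hp:small}). Thus Theorem~\ref{thm:ode} applies in $[0,T_{0}]$ with $\eta=1$. We claim that
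\begin{equation}
\omega(t)\exp\left(-\int_{0}^{t}\rho(x)\,dx\right)\leq Cb\qquad\forall t\in[0,T_{0}].
\label{claim:omega}
\end{equation}

If $q^{(j)}(0)\neq0$, then $j\geq m$, and so $1/(j+2)\leq\sigma$. Hence $\omega(0)\leq Zb$ for some constant $Z\geq3K_{2}$ independent of $\lambda$. Given $t$, let $s$ be the largest time in $[0,t]$ with $\omega(s)\leq Zb$. By Lemma~\ref{lemma:size}(3),
\begin{equation}
\omega(t)\leq Cb\,(1+b(t-s))^{N/2}.
\label{est:growth}
\end{equation}
In every subinterval of $[s,t]$ of length $1/b$ we have $\omega\geq3K_{2}b$ and $\Delta\leq b^{2}$. Lemma~\ref{lemma:size}(1) then gives $S+\Delta\geq9b^{2}$, so that $S\geq8b^{2}\geq8\Delta$. By Lemma~\ref{lemma:size}(2), $\rho=b$ in a portion of length $\kappa/b$ of this subinterval. Therefore
$$\int_{s}^{t}\rho(x)\,dx\geq\kappa\,(b(t-s)-1),$$
which together with (\ref{est:growth}) proves (\ref{claim:omega}). From (\ref{th:ode}) and (\ref{claim:omega}) we conclude that
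$$b^{2}y(t)^{2}+y'(t)^{2}\leq\omega(t)E(t)\leq CbE(0)\leq C\Theta^{2}.$$

\step{Case $\beta>\sigma$}
Now $m\leq k$, and $c^{(m)}(0)>0$ because $c\geq0$. We choose $T_{0}$ so that $c^{(m)}>0$ in $[0,T_{0}]$. In this interval $c(t)\geq t^{m}/C$, and $|c^{(j)}(t)|\leq Ct^{m-j}$ for $j\leq m$.

Let $\Lambda:=\lambda^{2\beta}$, so that $\Lambda^{m+2}=\lambda^{2}$ and $b=o(\Lambda)$. Then $|q^{(j)}(t)|$ is bounded by $C\Lambda^{j+2}(\Lambda t)^{m-j}$ if $j\leq m$, and by $C\Lambda^{j+2}$ if $m<j\leq k$. Using $j=0$ and $j=m$ for the lower bound, we obtain
\begin{equation}
C^{-1}\Lambda(1+\Lambda t)^{m/2}\leq\omega(t)\leq C\Lambda(1+\Lambda t)^{m/2}
\qquad\forall t\in[0,T_{0}].
\label{est:omega}
\end{equation}
In particular,
\begin{equation}
C^{-1}\Theta^{2}\leq\Lambda E(0)\leq C\Theta^{2},
\qquad
[q]_{[0,T_{0}]}\leq Cb^{N+2}=o\Big(b^{N+1}\min_{[0,T_{0}]}\omega\Big).
\label{est:E0}
\end{equation}
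Moreover, for large $\lambda$,
\begin{equation}
q(t)\geq C^{-1}\Lambda^{2}\geq(1+\pi^{2})b^{2}\qquad\forall t\in[1/b,T_{0}],
\label{est:q}
\end{equation}
and hence $\int_{0}^{t}\rho\geq bt-1$ in $[0,T_{0}]$. Theorem~\ref{thm:ode} with $\eta=1$ now gives $E(t)\leq C\Theta^{2}\Lambda^{-1}e^{-bt}$. Using (\ref{est:omega}) we conclude that $y(t)^{2}\leq E(t)/\omega(t)\leq C\Theta^{2}\Lambda^{-2}$, and
$$y'(t)^{2}\leq\omega(t)E(t)\leq C\Theta^{2}(1+\Lambda t)^{m/2}e^{-bt}\leq C\Theta^{2}(\Lambda/b)^{m/2}\leq C\Theta^{2}\lambda^{4\ell}.$$
\end{proof}

\subsubsection*{End of the proof of Theorems~\ref{thm:main} and~\ref{thm:rough}}

When $\lambda$ ranges in a bounded set, Gronwall's lemma bounds $|y(t)|+|y'(t)|$ by a fixed multiple of $|y(0)|+|y'(0)|$, and all the weights in our norms are comparable with~1. So only large eigenvalues matter.

To prove (\ref{th:gevrey}) we apply Proposition~\ref{prop:rate} with $2\ep=R(\tau)-r$. For $t\geq\tau$ it gives
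$$\exp(r\lambda^{2\sigma})\left(|y(t)|+|y'(t)|\right)\leq\exp(-\ep\lambda^{2\sigma})\left(|y(0)|+|y'(0)|\right),$$
and the exponential on the right absorbs every power of $\lambda$. To prove (\ref{th:sobolev}) we multiply (\ref{th:layer}) by $\lambda^{2\gamma-2\beta}$, which gives
$$\lambda^{2\gamma}|y(t)|+\lambda^{2(\gamma-\beta-\ell)}|y'(t)|\leq C\left(\lambda^{2\gamma}|y(0)|+\lambda^{2(\gamma-\beta)}|y'(0)|\right).$$
In both cases the right-hand side is independent of $t$ and square summable over the components. Hence the series of $u$ and $u'$ converge uniformly in the required spaces, and their sums are continuous.\qed

\section{Counterexamples}\label{sec:counter}

It remains to prove Theorem~\ref{thm:opt}. In each part we use only a subsequence of the eigenvectors, which we do not relabel, and we set all the other components equal to zero.

\subsubsection*{Exact derivative loss}

We keep the notation of the case $\beta>\sigma$ in the proof of Proposition~\ref{prop:layer}. Let $\lambda$ be large, and let $y$ be any solution of (\ref{ode}). By (\ref{est:E0}), Lemma~\ref{lemma:block} applies in $[0,2/b]$ with $L=2$, and gives $E(t)\geq C^{-1}\Theta^{2}/\Lambda$ in this interval.

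The function $v=e^{bt}y$ solves $v''+(q-b^{2})v=0$. By (\ref{est:q}) and Sturm's comparison theorem, it vanishes at some $t_{\lambda}\in[1/b,2/b]$. At this point (\ref{est:omega}) yields
$$y'(t_{\lambda})^{2}=\omega(t_{\lambda})E(t_{\lambda})\geq C^{-1}\lambda^{4\ell}\Theta^{2}.$$

Now we pass to a subsequence with $\lambda_{n}\geq2^{n}$, and we set $u_{0}:=\sum_{n\geq1}n^{-1}\lambda_{n}^{-2\gamma}e_{n}$. Then $u_{0}\in D(A^{\gamma})$, $t_{\lambda_{n}}\to0$, and for every $\gamma'>\gamma-\beta-\ell$
$$\|u'(t_{\lambda_{n}})\|_{D(A^{\gamma'})}\geq C^{-1}n^{-1}\lambda_{n}^{2(\gamma'-\gamma+\beta+\ell)}\to+\infty.$$

\subsubsection*{Upper bound for the radius}

Again let $\lambda_{n}\geq2^{n}$, and let $b_{n}:=\delta\lambda_{n}^{2\sigma}$. For $\lambda=\lambda_{n}$, the two solutions of (\ref{ode}) with data $(1,0)$ and $(0,1)$ have Wronskian $\exp(-2b_{n}t)$ at time $t$. Hence one of them, which we call $y_{n}$, satisfies $y_{n}(t)^{2}+y_{n}'(t)^{2}\geq\exp(-2b_{n}t)$. The solution $u:=\sum_{n}\exp(-\lambda_{n}^{\sigma})y_{n}e_{n}$ has data in every $D(A^{\gamma})$, and for $r>\delta t$
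$$\|u(t)\|_{1/(2\sigma),r}^{2}+\|u'(t)\|_{1/(2\sigma),r}^{2}\geq\sum_{n}\exp\left(2(r-\delta t)\lambda_{n}^{2\sigma}-2\lambda_{n}^{\sigma}\right)=+\infty.$$

\subsubsection*{Infinite loss in the initial layer}

As in~\cite{dgcs,cjs,gg}, we excite one frequency at a time, in intervals that accumulate at the origin. Our basic profile is a periodic train of narrow bumps.

\step{The periodic profile}
Let $\phi\geq0$ be a smooth 1-periodic function whose restriction to $[0,1]$ has integral $10$ and is supported in $[1/2-h,1/2+h]$, with $0<h<1/2$. Consider the equation
\begin{equation}
w''(x)+2w'(x)+\phi(x)w(x)=0.
\label{hill}
\end{equation}
By Gronwall's lemma, solutions with given data are bounded in $C^{1}([0,1])$ independently of $h$. Therefore, as $h\to0^{+}$, the effect of crossing the bump tends to the map $(w,w')\mapsto(w,w'-10w)$. The trace of the monodromy matrix then tends to the trace of
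$$\begin{pmatrix}1&(1-e^{-2})/2\\0&e^{-2}\end{pmatrix}\begin{pmatrix}1&0\\-10&1\end{pmatrix},$$
which is $6e^{-2}-4<-3$. The determinant is always $e^{-2}$. We can thus fix $\phi$ so that the monodromy matrix has a real eigenvalue $-\mu$ with $\mu>1$. Then (\ref{hill}) has a nonzero real solution with $w(x+1)=-\mu w(x)$. We fix $x_{0}\in[0,1]$ such that $w(x_{0})\neq0$.

\step{The coefficient}
We choose the subsequence so that the numbers $b_{n}:=\delta\lambda_{n}^{2\sigma}$ satisfy $b_{0}\geq\max\{2,1/T\}$ and $b_{n}\geq\exp(b_{n-1})$. For $n\geq1$ we set
$$p_{n}:=\lfloor b_{n}/b_{n-1}\rfloor\geq3,\qquad J_{n}:=[1/b_{n},p_{n}/b_{n}]\subseteq[1/b_{n},1/b_{n-1}].$$
Since $\sigma=1/(N+2)$, we have $b_{n}^{2}\lambda_{n}^{-2}=\delta^{N+2}b_{n}^{-N}$. We define
$$c(t):=\delta^{N+2}b_{n}^{-N}\phi(b_{n}t)\qquad\mbox{if }t\in J_{n},$$
and $c(t):=0$ elsewhere. This function is nonnegative and satisfies (\ref{hp:C}). It is smooth for $t>0$, because $\phi$ vanishes near the integers. For $j\leq k$ we have $|c^{(j)}|\leq Cb_{n}^{j-N}$ in $J_{n}$, so that $c\in C^{k}([0,T])$ and $m=\infty$.

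By scaling, $[c]_{J_{n}}\leq B_{1}\delta^{N+2}$, where $B_{1}$ is the $\alpha$-H\"older constant of $\phi^{(k)}$ in $\re$. Since $c^{(k)}$ vanishes outside the interiors of the intervals $J_{n}$, we conclude that $[c]_{[0,T]}\leq2B_{1}\delta^{N+2}$.

\step{The solution}
For $\lambda=\lambda_{n}$ we have $q(t)=b_{n}^{2}\phi(b_{n}t)$ in $J_{n}$. Hence (\ref{ode}) has a solution $y_{n}$ that coincides with $w(b_{n}t)$ in $J_{n}$. In $[0,1/b_{n}]$ we have $0\leq q\leq b_{n}^{2}\max\phi$, so the computation in (\ref{est:crude}) gives
$$|y_{n}(0)|+|y_{n}'(0)|\leq Cb_{n}.$$
On the other hand, at the time $\tau_{n}:=(p_{n}-1+x_{0})/b_{n}\in J_{n}$ we have $|y_{n}(\tau_{n})|=\mu^{p_{n}-1}|w(x_{0})|$.

We set $u:=\sum_{n\geq1}\mu^{-p_{n}/2}y_{n}e_{n}$. Let $s>1/(2\sigma)$ and $r>0$. Since $p_{n}\geq b_{n}/\log b_{n}-1$, we have $\lambda_{n}^{1/s}=o(p_{n})$. Therefore
$$\|u(0)\|_{s,r}^{2}+\|u'(0)\|_{s,r}^{2}\leq C\sum_{n\geq1}b_{n}^{2}\,\mu^{-p_{n}}\exp(2r\lambda_{n}^{1/s})<+\infty,$$
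while
$$\|u(\tau_{n})\|_{s,-r}\geq|w(x_{0})|\,\mu^{p_{n}/2-1}\exp(-r\lambda_{n}^{1/s})\to+\infty.$$
Since $\tau_{n}\to0^{+}$, the proof of Theorem~\ref{thm:opt} is complete.\qed

\end{document}
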